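\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sN}{\mathbb{N}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vv}{\vec{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\cyl}{cyl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\title{Size of a minimal cutset in supercritical first passage percolation: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
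\maketitle

\noindent\textbf{Abstract:} We give the edges of $\sZ^d$ i.i.d.\ capacities with a law $G$ on $[0,+\infty]$ such that $G(\{0\})>1-p_c(d)$. In a flat cylinder whose basis has sides of order $n$, let $\psi_n$ be the least number of edges in a cutset of minimal capacity between the top and the bottom. Dembin and Th\'eret proved that $\psi_n/n^{d-1}$ has a deterministic almost sure limit. We give a short proof of their theorem, which uses no subadditivity and no gluing of cutsets. The limit is defined beforehand by a variational formula. One inequality follows by taking level sets of a test function, and the other by averaging the translates of an optimal cutset. The only results we quote are the exponential tail of subcritical clusters and a classical concentration inequality.

\section{Introduction}

First passage percolation goes back to Hammersley and Welsh \cite{HW}, who read the random variables attached to the edges as crossing times. Grimmett and Kesten \cite{GK} in the plane, and then Kesten \cite{Kesten} in dimension $3$, read them as capacities and studied the maximal flow through a large box. This flow equals the least capacity of a set of edges that separates the top of the box from its bottom. Such a set is called a cutset, and can be pictured as a random surface.

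We are concerned with the number of edges in these optimal surfaces when the edges of positive capacity are subcritical. In this regime a large box typically contains many cutsets of capacity zero. Dembin and Th\'eret \cite{DT} showed that the size of the smallest one obeys a law of large numbers. The purpose of this paper is to prove their theorem, for all the laws, directions and heights they consider, by a simpler argument. This argument also yields a formula for the limit.

Section \ref{s2} contains the definitions, the earlier results and the statement of the theorem. In section \ref{s3} we express the size of the smallest optimal cutset as an ordinary minimal cut for new weights. We compute the asymptotic mean of this minimal cut in section \ref{s4}, and obtain the almost sure convergence in section \ref{s5}.

\section{Definitions, background and main result}\label{s2}

\subsection{Maximal flows and minimal cutsets}

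Our definitions are those of \cite{DT}. Let $\E^d$ be the set of nearest neighbor edges of $\sZ^d$, and $p_c(d)$ the critical parameter of bond percolation on this graph. Let $(t_G(e))_{e\in\E^d}$ be i.i.d.\ capacities with law $G$ on $[0,+\infty]$. The capacity of a set of edges $F$ is $\sum_{e\in F}t_G(e)$, and $|F|$ is its cardinality.

Let $A$ be a non-degenerate hyperrectangle, \textit{i.e.}, a $(d-1)$-dimensional rectangle of $\sR^d$ with area $\cH^{d-1}(A)>0$. Given a unit vector $\vv$ normal to $A$ and $h>0$, we set
$$\cyl(A,h)=\{x+t\vv\,:\,x\in A,\ t\in[0,h]\}\,.$$
The bottom $B(A,h)$ is the set of the $x\in\sZ^d\cap\cyl(A,h)$ having a neighbor $y\notin\cyl(A,h)$ such that the edge $\langle x,y\rangle$ meets $A$. The top $T(A,h)$ is defined in the same way with $A+h\vv$ in place of $A$. A \emph{cutset} is a set of edges of the cylinder that contains an edge of every path from $B(A,h)$ to $T(A,h)$ inside the cylinder. By the max-flow min-cut theorem, the maximal flow $\Phi_G(A,h)$ between the top and the bottom is the least capacity of a cutset, and this may be taken as its definition. The quantity we study is
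$$\psi_G(A,h,\vv)=\min\{|F|\,:\,F\text{ is a cutset of capacity }\Phi_G(A,h)\}\,.$$
A height function $h:\sN\to\sR_+$ satisfies condition $(\star)$ if
\begin{equation}\tag{$\star$}
\lim_{n\to\infty}\frac{h(n)}{\log n}=\infty\qquad\text{and}\qquad\lim_{n\to\infty}\frac{h(n)}{n}=0\,.
\end{equation}

\subsection{Background on flows and on the size of cutsets}

The maximal flow through a flat cylinder, divided by the area of the basis, converges to the flow constant $\nu_G(\vv)$. Rossignol and Th\'eret proved this in all directions for integrable capacities in \cite{RT10}, using subadditivity. In \cite{RT18} they reached all the laws with $G(\{+\infty\})<p_c(d)$, under $(\star)$, by a truncation argument. The flow constant vanishes exactly when $G(\{0\})\geq 1-p_c(d)$, see \cite{Zhang00,RT18}.

When $G(\{0\})<1-p_c(d)$ and $G$ has an exponential moment, Zhang \cite{Zhang18} showed that $\psi_G$ is at most of the order of the area of the basis, extending an estimate of Kesten \cite{Kesten}. The opposite regime $G(\{0\})>1-p_c(d)$ is the subject of \cite{DT}. The corresponding question for paths, the length of the shortest geodesic when null passage times percolate, had been settled in \cite{ZZ,Zhang95}.

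\begin{rk}
If a cutset of capacity zero exists, then $\psi_G$ is the maximal flow obtained by turning null capacities into $1$ and positive capacities into $+\infty$. Up to the centering of the cylinders, the convergence of $\psi_G$ can therefore also be deduced from the law of large numbers of \cite{RT18}. This only transfers the work to \cite{RT10,RT18}. No result on flows or on the flow constant is used below.
\end{rk}

\subsection{Main result and idea of the proof}

\begin{thm}\label{main}
Let $d\geq2$, let $G$ be a law on $[0,+\infty]$ with $G(\{0\})>1-p_c(d)$, and let $\vv\in\sS^{d-1}$. There is a finite constant $\zeta(\vv)$, depending only on $d$, $G(\{0\})$ and $\vv$, such that for every non-degenerate hyperrectangle $A$ normal to $\vv$ and every $h$ satisfying $(\star)$,
$$\lim_{n\to\infty}\frac{\psi_G(nA,h(n),\vv)}{\cH^{d-1}(nA)}=\zeta(\vv)\quad\text{a.s.}$$
This constant is given by formula \eqref{zeta}.
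\end{thm}

For $d\geq3$, the convergence is the main theorem of \cite{DT}, whose March 2018 version we follow. The case $d=2$ takes one more paragraph, placed at the very end.

The proof in \cite{DT} introduces an auxiliary flow in a slab of random height. It glues the associated cutsets along a tiling of the basis, compares slabs with cylinders in both directions, and bounds the variance of $\psi_G$ by studying pivotal edges. We need none of these constructions, and we work in one cylinder throughout. The argument rests on two observations.

First, instead of forbidding an edge of positive capacity, we may charge it the price of going around its cluster. This does not change the minimum, and it leaves an unconstrained minimal cut problem with stationary integrable weights. A deterministic price, if high enough, also gives the same minimum, and it makes concentration immediate.

Second, the mean of such a minimal cut can be compared directly with an infimum over stationary perturbations of the linear function $x\mapsto x\cdot\vv$. This infimum involves no cylinder. Hence the limit is automatically independent of $A$ and $h$, and irrational directions need no special care.

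Several ingredients are borrowed. Replacing an edge by the boundary of a cluster is a device from \cite[section 3.2]{RT18} and \cite[section 6]{DT}. We also keep from \cite{DT} the order of the steps (mean, then concentration) and the cutoff on cluster sizes in section \ref{s5}. Formula \eqref{zeta} is a random lattice analogue of the cell formula of Chambolle and Thouroude \cite{CT} for periodic interfacial energies, where level sets play the same role as here. Stationary perturbations and averages over translates are standard tools of stochastic homogenization, a theory that originates in \cite{Kozlov,PV}. Krishnan \cite{Krishnan} used that theory to obtain a variational formula for the time constant.

\subsection{Notation and quoted results}

From now on $G$, $\vv$, $A$ and $h$ are fixed as in Theorem \ref{main}. We set $\omega(e)=\ind_{t_G(e)>0}$, and call $e$ \emph{open} if $\omega(e)=1$ and \emph{closed} otherwise. Then $\omega$ is a bond percolation of parameter $1-G(\{0\})<p_c(d)$. Its law is invariant under the shifts $\theta_x$, $x\in\sZ^d$, given by $\theta_x\omega(e)=\omega(e+x)$. We write $\sC(x)$ for the vertex set of the open cluster of $x$ in $\sZ^d$.

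\begin{thm}[{\cite[Theorem (6.75)]{Grimmett}}]\label{tail}
In subcritical bond percolation on $\sZ^d$, there are $\kappa_1,\kappa_2>0$ such that $\Prb[|\sC(0)|>s]\leq\kappa_1e^{-\kappa_2s}$ for all $s\geq0$.
\end{thm}

\begin{prop}[Bounded differences inequality \cite{McD}]\label{bd}
Let $Y$ be a function of $N$ independent random variables that changes by at most $\delta$ when one of them is changed. Then $\Prb[|Y-\E Y|\geq t]\leq2\exp(-2t^2/(N\delta^2))$ for all $t>0$.
\end{prop}

We abbreviate $h=h(n)$, $a_n=\cH^{d-1}(nA)=n^{d-1}\cH^{d-1}(A)$ and $\psi_n=\psi_G(nA,h,\vv)$, and we always take $n$ large enough that $h>2$. Constants in $O(\cdot)$ do not depend on $n$. Let $Q=\sZ^d\cap\cyl(nA,h)$, and let $\cE$ be the set of edges with both endpoints in $Q$, so that $|\cE|\leq d|Q|$. Let $B$ and $T$ be the bottom and the top of this cylinder, and $L$ the set of the vertices of $Q$ within distance $1$ of its lateral boundary. An edge that leaves the cylinder meets one of its faces, so
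\begin{equation}\label{exit}
\text{every vertex of $Q$ with a neighbor outside $Q$ lies in $B\cup T\cup L$.}
\end{equation}
Let $\ell(x)=(x-x_0)\cdot\vv$, where $x_0\in nA$, be the height of $x$ above the basis. Then
\begin{equation}\label{height}
0\leq\ell\leq h\ \text{ on }Q\,,\qquad\ell\leq1\ \text{ on }B\,,\qquad\ell\geq h-1\ \text{ on }T\,.
\end{equation}
Finally, comparing the volumes of unit cubes centered at lattice points with those of slightly enlarged or reduced boxes gives
\begin{equation}\label{count}
|Q|=(1+o(1))\,h\,a_n\,,\qquad|B\cup T|=O(n^{d-1})\,,\qquad|L|=O(n^{d-2}h)\,.
\end{equation}

\section{Definition of alternative weights}\label{s3}

All clusters are a.s.\ finite by Theorem \ref{tail}. For an edge $e=\langle x,y\rangle$, we set
$$c(e)=\begin{cases}1&\text{if $e$ is closed,}\\ 2d\,|\sC(x)|&\text{if $e$ is open.}\end{cases}$$
This is well defined because $\sC(x)=\sC(y)$ when $e$ is open. These weights are stationary: $c(e+z)=c(e)\circ\theta_z$. By Theorem \ref{tail}, there is $K<\infty$ such that $\E[c(e)]\leq\E[c(e)^2]^{1/2}\leq K$ for every $e$. For any weights $k$, we write $k(F)=\sum_{e\in F}k(e)$.

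\begin{lem}\label{weights}
Assume that no open cluster meets both $B$ and $T$. Let $k:\cE\to\sR_+$ be equal to $1$ on closed edges and at least $c$ on open edges. Then
$$\psi_n=\min\{k(F)\,:\,F\text{ is a cutset}\}\,.$$
\end{lem}

\begin{proof}
Let $F$ be a cutset. Build $F'$ by replacing each open edge $\langle x,y\rangle$ of $F$ by all the edges of $\cE$ having exactly one endpoint in $\sC(x)$. These edges are closed and there are at most $2d|\sC(x)|$ of them. So $F'$ consists of closed edges, and $|F'|\leq k(F)$.

A path from $B$ to $T$ in the cylinder uses an edge $\langle x,y\rangle$ of $F$. If this edge is closed, it belongs to $F'$. If it is open, the path visits $\sC(x)$ without being contained in it, so it uses one of the replacement edges. Thus $F'$ is a cutset.

It follows that $\Phi_G(nA,h)=0$, so the cutsets of minimal capacity are exactly those made of closed edges, and $\psi_n\leq|F'|\leq k(F)$. Conversely, a cutset $F$ that achieves $\psi_n$ is made of closed edges, so $k(F)=|F|=\psi_n$.
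\end{proof}

\section{Variational argument}\label{s4}

This section deals with the mean of
$$X_n=\min\{c(F)\,:\,F\text{ is a cutset}\}\,.$$
Let $b_1,\dots,b_d$ be the canonical basis of $\sR^d$. We write $v_i=\vv\cdot b_i$, $c_i(x)=c(\langle x,x+b_i\rangle)$ and $\nabla_if(x)=f(x+b_i)-f(x)$. We define
\begin{equation}\label{zeta}
\zeta(\vv)=\inf_\varphi J(\varphi)\,,\qquad J(\varphi)=\sum_{i=1}^d\E\Big[c_i(0)\,\big|v_i+\varphi\circ\theta_{b_i}-\varphi\big|\Big]\,,
\end{equation}
where $\varphi$ ranges over the bounded measurable real functions of $\omega$. This constant depends only on $d$, $G(\{0\})$ and $\vv$, and $0\leq\zeta(\vv)\leq J(0)\leq dK$.

\begin{prop}\label{mean}
We have $\lim_{n\to\infty}\E[X_n]/a_n=\zeta(\vv)$.
\end{prop}

\begin{proof}
\textit{Step (i): from a test function to a cutset.} Fix a bounded $\varphi$, let $r=1+\sup|\varphi|$, and take $n$ so large that $h>2r$. Set $u(x)=\ell(x)+\varphi\circ\theta_x$. By \eqref{height}, $u\leq r$ on $B$ and $u\geq h-r$ on $T$. For each $t\in(r,h-r)$, the set
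$$F_t=\{\langle x,y\rangle\in\cE\,:\,u(x)\leq t<u(y)\}$$
is therefore a cutset. An edge $\langle x,y\rangle$ belongs to $F_t$ for a set of values of $t$ of length at most $|u(y)-u(x)|$, so
$$(h-2r)X_n\leq\int_r^{h-r}c(F_t)\,dt\leq\sum_{x\in Q}\sum_{i=1}^dc_i(x)\,|\nabla_iu(x)|\,.$$
By stationarity the right hand side has mean $|Q|J(\varphi)$. With \eqref{count}, we get $\limsup_n\E[X_n]/a_n\leq J(\varphi)$. Taking the infimum over $\varphi$ yields
$$\limsup_{n\to\infty}\frac{\E[X_n]}{a_n}\leq\zeta(\vv)\,.$$

\textit{Step (ii): from a cutset to a test function.} Fix $n$, and let $F$ be the first cutset, in some deterministic order, such that $c(F)=X_n$. For $x\in Q$, set $\sigma(x)=0$ if $x$ is joined to $B$ by a path in $\cE\setminus F$, and $\sigma(x)=1$ otherwise. Then $\sigma=0$ on $B$, $\sigma=1$ on $T$, and every edge of $\cE$ along which $\sigma$ changes belongs to $F$. Define
$$w(x)=\begin{cases}h\,\sigma(x)-\ell(x)&\text{if }x\in Q\,,\\0&\text{if }x\in\sZ^d\setminus Q\,,\end{cases}\qquad D_i(x)=v_i\ind_Q(x)+\nabla_iw(x)\,.$$
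By \eqref{height}, $|w|\leq h$ everywhere and $|w|\leq1$ on $B\cup T$. Consider the edge $\langle x,x+b_i\rangle$.
\begin{itemize}
\item If no endpoint is in $Q$, then $D_i(x)=0$.
\item If both endpoints are in $Q$, then $D_i(x)=h\nabla_i\sigma(x)$, because $\nabla_i\ell=v_i$.
\item If exactly one endpoint $y$ is in $Q$, then $|D_i(x)|\leq1+|w(y)|$. By \eqref{exit}, either $y\in B\cup T$ and this is at most $2$, or $y\in L$ and this is at most $1+h$.
\end{itemize}
Summing over all edges, we obtain
\begin{equation}\label{energy}
\sum_{x\in\sZ^d}\sum_{i=1}^d\E\big[c_i(x)|D_i(x)|\big]\leq h\,\E[X_n]+2dK\big(2|B\cup T|+(1+h)|L|\big)\,.
\end{equation}
We now average over translates. Each $w(x)$ is a function of $\omega$, and we set
$$\varphi=\frac1{|Q|}\sum_{x\in\sZ^d}w(x)\circ\theta_{-x}\,.$$
The sum has at most $|Q|$ non-zero terms, so $|\varphi|\leq h$. Shifting the index gives $\varphi\circ\theta_{b_i}=|Q|^{-1}\sum_xw(x+b_i)\circ\theta_{-x}$, whence
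$$v_i+\varphi\circ\theta_{b_i}-\varphi=\frac1{|Q|}\sum_{x\in\sZ^d}D_i(x)\circ\theta_{-x}\,.$$
Since $c_i(0)=c_i(x)\circ\theta_{-x}$ for every $x$, the triangle inequality and stationarity show that $|Q|J(\varphi)$ is at most the left hand side of \eqref{energy}. Moreover $\zeta(\vv)\leq J(\varphi)$. We divide by $h\,a_n$ and use \eqref{count}:
$$(1+o(1))\,\zeta(\vv)\leq\frac{\E[X_n]}{a_n}+O\Big(\frac1h+\frac hn\Big)\,.$$
The error term tends to $0$ by $(\star)$, so $\liminf_n\E[X_n]/a_n\geq\zeta(\vv)$.
\end{proof}

\section{Concentration}\label{s5}

Let $m=\min(h/2,n^{1/4})$, and let $c'(e)$ be equal to $1$ if $e$ is closed and to $2dm$ if $e$ is open. Unlike $c$, the weights $c'$ are independent. We set
$$Y_n=\min\{c'(F)\,:\,F\text{ is a cutset}\}\,.$$

\begin{lem}\label{conc}
For every $\ep>0$, we have $\sum_n\Prb[|Y_n-\E Y_n|\geq\ep n^{d-1}]<\infty$.
\end{lem}

\begin{proof}[Proof for $d\geq3$]
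The variable $Y_n$ depends on the states of $|\cE|=O(n^d)$ edges. Changing one of them changes each $c'(F)$, hence $Y_n$, by at most $2dm\leq2dn^{1/4}$. By Proposition \ref{bd}, the probability is at most $2\exp(-\alpha\ep^2n^{d-5/2})$ for some constant $\alpha>0$, and this is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cG_n$ be the event that $|\sC(x)|\leq m$ for all $x\in Q$. By Theorem \ref{tail}, $\Prb[\cG_n^c]\leq|Q|\kappa_1e^{-\kappa_2m}$. As $m/\log n\to\infty$, this probability decays faster than any power of $n$.

On $\cG_n$ we have $c'\geq c$ on $\cE$. Also, a cluster that meets $B$ has diameter at most $m-1<h-2$, so it cannot meet $T$, by \eqref{height}. Applying Lemma \ref{weights} with $k=c$ and with $k=c'$, we get
$$\psi_n=X_n=Y_n\quad\text{on }\cG_n\,.$$
This has two consequences. By the Borel--Cantelli lemma, a.s.\ $\psi_n=Y_n$ for all large $n$. By the Cauchy--Schwarz inequality,
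$$\E|X_n-Y_n|\leq\E\big[(c(\cE)+c'(\cE))\ind_{\cG_n^c}\big]\leq|\cE|\,(K+2dm)\,\Prb[\cG_n^c]^{1/2}\longrightarrow0\,,$$
so $\E[Y_n]/a_n\to\zeta(\vv)$ by Proposition \ref{mean}. Finally, $(Y_n-\E Y_n)/a_n\to0$ a.s.\ by Lemma \ref{conc} and the Borel--Cantelli lemma. Hence $\psi_n/a_n\to\zeta(\vv)$ a.s.
\end{proof}

The theorem of \cite{DT} is now proved. To cover the plane as well, we replace Proposition \ref{bd} by Talagrand's inequality \cite[Theorem 6.6]{Talagrand}, which reads as follows. Let $f$ be a convex or concave function on $\sR^N$ that is $\Lambda$-Lipschitz for the Euclidean norm. Let $\xi$ have independent coordinates in $[0,1]$, and let $M$ be a median of $f(\xi)$. Then $\Prb[|f(\xi)-M|\geq t]\leq4\exp(-t^2/(16\Lambda^2))$ for all $t>0$.

\begin{proof}[Proof of Lemma \ref{conc} for $d=2$]
The edges of $\cE$ that touch $B$ form a cutset, so $Y_n\leq R$, where $R=16m|B|=O(n^{5/4})$. As $c'\geq1$, an optimal cutset has at most $R$ edges. Thus
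$$Y_n=\min\Big\{\sum_{e\in F}\big(1+(4m-1)\,\omega(e)\big)\,:\,F\text{ is a cutset},\ |F|\leq R\Big\}\,.$$
The right hand side is a concave function of $(\omega(e))_{e\in\cE}\in\sR^{\cE}$, and it is Lipschitz with constant $\Lambda=4m\sqrt R=O(n^{7/8})$. Integrating Talagrand's inequality gives $|\E Y_n-M|=O(\Lambda)=o(n)$. Applying it with $t=\ep n/2$ then gives, for large $n$ and some constant $\alpha>0$, the summable bound $\Prb[|Y_n-\E Y_n|\geq\ep n]\leq4\exp(-\alpha\ep^2n^{1/4})$.
\end{proof}

\end{document}
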